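\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the uniform tube property]
{Brownian occupation measures with Coulomb interaction:\\
a short proof of the uniform tube property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small{\bf Abstract:}
Three-dimensional Wiener measure is tilted by the Coulomb energy of the occupation measure. K\"onig and Mukherjee proved that, outside an event of exponentially small probability, the Coulomb functional of the occupation measure is then uniformly close to that of a Pekar maximizer. We derive their theorem from two explicit inequalities that hold at every fixed time. The first removes the Coulomb singularity at all points of space at once and follows from the chain rule. The second bounds an exponential moment of the Dirichlet energy of the smoothed occupation measure and follows from It\^o's formula. The proof needs no H\"older estimate, no chaining, no discretization, no compactification and no large deviation principle.}
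\end{quote}

\section{Introduction and main results}

\noindent A Brownian motion that is rewarded by the Coulomb energy of its own occupation measure is the mean-field model of the strongly coupled polaron. The uniform tube property of K\"onig and Mukherjee \cite{KM17} describes the potential that such a path creates, and it is an input to the construction of the Pekar process in \cite{BKM17}. This note gives a short and elementary proof of it.

Section~\ref{sec-model} fixes the model and Section~\ref{sec-earlier} describes the known proof. The results are stated in Section~\ref{sec-results}, and Section~\ref{sec-tools} lists the textbook facts that we use.

\subsection{The tilted path measure}\label{sec-model}

Let $W$ be a standard Brownian motion in $\R^3$, started at $x$ under $\PP_x$, and write $\PP=\PP_0$ and $\E=\E_0$. For a finite measure $\mu$ on $\R^3$, the \emph{Coulomb functional} and the \emph{Coulomb energy} are
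$$
\Lambda\mu(x)=\int\frac{\mu(\dd y)}{|x-y|},\qquad H(\mu)=\langle\mu,\Lambda\mu\rangle=\int\Lambda\mu\,\dd\mu .
$$
Nonnegative integrable functions are identified with measures. Let $L_t=\frac1t\int_0^t\delta_{W_s}\,\dd s$ be the normalized occupation measure and put $\Lambda_t=\Lambda L_t$. The object of study is
$$
\dd\widehat\PP_t=\frac1{Z_t}\,\e^{tH(L_t)}\,\dd\PP,\qquad Z_t=\E\big[\e^{tH(L_t)}\big].
$$

\subsection{Earlier results}\label{sec-earlier}

Donsker and Varadhan \cite{DV83} showed that $\frac1t\log Z_t$ converges to the value of Pekar's variational problem,
\begin{equation}\label{rhodef}
\rho=\sup\big\{\Ecal(\psi)\colon\psi\in H^1(\R^3),\ \|\psi\|_2=1\big\},\qquad
\Ecal(\psi)=H(\psi^2)-\tfrac12\|\nabla\psi\|_2^2 .
\end{equation}
All functions here are real. Lieb \cite{L77} proved that a maximizer $\psi_0$ exists and that every maximizer $\psi$ satisfies
\begin{equation}\label{lieb}
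\psi^2=\psi_w^2\quad\text{for some }w\in\R^3,\qquad\text{where }\psi_w=\psi_0(\cdot-w).
\end{equation}

The measure $\widehat\PP_t$ is harder to treat than $Z_t$, because the large deviation upper bound for $L_t$ holds only on compact sets. Bolthausen and Schmock \cite{BS97} overcame this for a lattice model by periodization. For the present model, Mukherjee and Varadhan \cite{MV16} compactified the space of probability measures modulo shifts and proved a full large deviation principle there. They deduced the \emph{weak tube property} \cite[Theorem~5.1]{MV16}:
\begin{equation}\label{weaktube}
\limsup_{t\to\infty}\frac1t\log\widehat\PP_t\Big\{\inf_{w\in\R^3}d(L_t,\psi_w^2)>r\Big\}<0,\qquad r>0.
\end{equation}
Here $d(\mu,\nu)=\sup\{\langle\mu-\nu,g\rangle\colon\|g\|_\infty+\mathrm{Lip}(g)\le1\}$ metrizes weak convergence. Their method remains the standard one for such questions; see \cite{P26} for a recent extension to intersection local times.

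The passage to the uniform norm in \cite{KM17} has several stages. It starts from stretched exponential moments of the H\"older quotients of $\Lambda_1$ and integrates them over all of space. The Garsia--Rodemich--Rumsey inequality turns this into a modulus of continuity. Space is then replaced by a lattice, on which the singularity is removed by a union bound. Finally, the large deviation principle of \cite{MV16} is applied.

\subsection{Results: the uniform tube property from two fixed-time inequalities}\label{sec-results}

For $F\colon\R^3\to\R$ put
$$
D(F)=\inf_{w\in\R^3}\big\|F-\Lambda\psi_w^2\big\|_\infty .
$$
We give a new proof of the following result, which is \cite[Theorem~1.1]{KM17}.

\begin{theorem}\label{thm-main}
For every $\eps>0$,
$$
\limsup_{t\to\infty}\frac1t\log\widehat\PP_t\big\{D(\Lambda_t)>\eps\big\}<0 .
$$
\end{theorem}

The idea is to construct a smooth random function $\Psi_t$ that serves as a square root of $L_t$, so that
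$$
\e^{tH(L_t)}\approx\e^{t\Ecal(\Psi_t)}\cdot\e^{\frac t2\|\nabla\Psi_t\|_2^2}.
$$
Outside the tube, the first factor is exponentially smaller than $\e^{t\rho}$, for deterministic reasons. It remains to control the error of the approximation and the expectation of the second factor. We have one inequality for each task.

For $\delta>0$ define the truncated kernel and the largest truncation error by
\begin{equation}\label{Rdef}
k_\delta(x)=\frac1{|x|\vee\delta},\qquad R_{t,\delta}=\sup_{x\in\R^3}\big(\Lambda_t-L_t\star k_\delta\big)(x).
\end{equation}

\begin{prop}\label{prop-sing}
For all $t,\delta>0$,
$$
\E\Big[\exp\Big\{\frac{tR_{t,\delta}}{32\,\delta}\Big\}\Big]\le1+\Big(\frac{4t}{\delta^2}\Big)^{1/4}.
$$
\end{prop}

\begin{prop}\label{prop-energy}
Let $\varphi\in C_c^\infty(\R^3)$ be a probability density, let $\kappa>0$, and put
\begin{equation}\label{Psidef}
\Psi_t=\sqrt{\kappa+L_t\star\varphi}-\sqrt\kappa\ \in C_c^\infty(\R^3).
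\end{equation}
Then, for all $t>0$,
$$
\E\Big[\exp\Big\{\frac t2\|\nabla\Psi_t\|_2^2\Big\}\Big]\le\exp\Big\{\frac{\|\varphi\|_2^2}{2\kappa}\Big\}.
$$
\end{prop}

Proposition~\ref{prop-sing} replaces all the regularity and lattice estimates of \cite{KM17}. If one takes \cite{MV16} as given, as \cite{KM17} does, it yields Theorem~\ref{thm-main} in a few lines; see Remark~\ref{rem-short}. Proposition~\ref{prop-energy} allows us to dispense with \cite{MV16} as well. The propositions are proved in Sections~\ref{sec-sing} and~\ref{sec-energy}, and the theorem in Section~\ref{sec-tube}. The only result on the model that this proof imports is Lieb's theorem \eqref{lieb}, on which the statement itself is based.

Theorem~1.3 and Corollaries~1.4 and~1.2 of \cite{KM17} also follow at once.

\begin{cor}\label{cor-rest}
Let $b>0$.
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{r\to0}\limsup_{t\to\infty}\frac1t\log\PP\Big\{\sup_{|x_1-x_2|\le r}|\Lambda_t(x_1)-\Lambda_t(x_2)|\ge b\Big\}=-\infty$.
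\item[(ii)] $\PP\{\|\Lambda_t\|_\infty>b\}\le\big(1+(b^2t)^{1/4}\big)\,\e^{-b^2t/128}$ for all $t>0$.
\item[(iii)] Under $\widehat\PP_t$, the energy $H(L_t)$ converges in distribution to $H(\psi_0^2)$.
\end{enumerate}
\end{cor}

\begin{remark}[Sources of the ideas]
Truncation of the kernel, Khas'minskii's lemma and the passage from $\PP$ to $\widehat\PP_t$ by the Cauchy--Schwarz inequality are all used in \cite{KM17}. The change in Section~\ref{sec-sing} is that the supremum over space is removed path by path. The maximal occupation time of a ball, which appears there, was analyzed with sharp constants in \cite{DPRZ00}.

With a fixed test function, the exponential martingale of Section~\ref{sec-energy} is the one behind the Donsker--Varadhan upper bound \cite{DV75}. We compute the test function from the past of the path instead. This is the plug-in idea of sequential prediction, with $\kappa$ in the role of the pseudo-count in \cite{KT81}. The closest relatives of Proposition~\ref{prop-energy} that we know are the fixed-time bounds of \cite{BHK07} for Markov chains on finite sets, which come from a formula for the joint density of the local times. We have not found either proposition in the literature. Lemmas~\ref{lem-lower} and~\ref{lem-stable} are known, and their proofs are included for completeness.
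\end{remark}

\subsection{Review: classical tools}\label{sec-tools}

Besides It\^o's formula, the Feynman--Kac formula for bounded potentials and Rellich's theorem, we use the following standard facts; see \cite{S98,LL01} for background. The open ball of radius $r$ around $x$ is denoted by $B_r(x)$.

\emph{Khas'minskii's lemma.} If $U\ge0$ and $\E_x\int_0^\infty U(W_s)\,\dd s\le\frac12$ for all $x$, then $\E\exp\{\int_0^\infty U(W_s)\,\dd s\}\le2$. In $\R^3$ the first expectation equals $\frac1{2\pi}\Lambda U(x)$.

\emph{Newton's theorem.} If $\mu$ is rotation invariant, then $\Lambda\mu(x)=\int(|x|\vee|y|)^{-1}\mu(\dd y)$.

\emph{Hardy's inequality.} For $h\in H^1(\R^3)$ and $x\in\R^3$, $\int h(y)^2|x-y|^{-2}\,\dd y\le4\|\nabla h\|_2^2$. By the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{hardy}
\big\|\Lambda|gh|\big\|_\infty\le2\|g\|_2\|\nabla h\|_2,\qquad g\in L^2(\R^3),\ h\in H^1(\R^3).
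\end{equation}

\emph{Symmetry and positive definiteness of the Coulomb kernel.} For finite measures $\mu,\nu$ with bounded Coulomb functionals,
\begin{equation}\label{Hdiff}
H(\mu)-H(\nu)=\langle\mu+\nu,\Lambda\mu-\Lambda\nu\rangle,
\end{equation}
\begin{equation}\label{posdef}
H(\mu)\ge2\langle\mu,\Lambda\nu\rangle-H(\nu).
\end{equation}

\section{Removing the singularity: Proof of Proposition~\ref{prop-sing}}\label{sec-sing}

\begin{proof}[Proof of Proposition~\ref{prop-sing}]
Let $Q(r)=\sup_x tL_t(B_r(x))$ be the maximal time spent in a ball of radius $r$. (By lower semicontinuity, this supremum and the one in \eqref{Rdef} may be taken over rational $x$, so both are measurable.) Put
$$
T_s=\int_s^\infty\one\{|W_u-W_s|<2r\}\,\dd u,\qquad\lambda=\frac1{8r^2}.
$$
Each $T_s$ has the law of $T_0$. From any starting point, the expected total time in $B_{2r}(0)$ is at most $\int_{B_{2r}(0)}\frac{\dd y}{2\pi|y|}=4r^2$. Hence $\E[\e^{\lambda T_s}]\le2$ by Khas'minskii's lemma.

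Let $B$ be any ball of radius $r$, and let $a(s)=\int_s^t\one_B(W_u)\,\dd u$. Whenever $W_s\in B$, we have $a(s)\le T_s$. So the chain rule gives
$$
\e^{\lambda a(0)}=1+\lambda\int_0^t\one_B(W_s)\,\e^{\lambda a(s)}\,\dd s\le1+\lambda\int_0^t\e^{\lambda T_s}\,\dd s .
$$
The right-hand side does not depend on $B$. Taking the supremum over $B$ and then the expectation, we obtain
\begin{equation}\label{Qbound}
\E\big[\e^{Q(r)/(8r^2)}\big]\le1+\frac t{4r^2}.
\end{equation}
Since $|x|^{-1}-k_\delta(x)=\int_0^\delta\one\{|x|<r\}\,r^{-2}\,\dd r$, we have $tR_{t,\delta}\le\int_0^\delta Q(r)\,r^{-2}\,\dd r$. Now apply Jensen's inequality, first to the uniform distribution on $(0,\delta)$ and then to the fourth root in \eqref{Qbound}:
\[
\E\big[\e^{tR_{t,\delta}/(32\delta)}\big]
\le\frac1\delta\int_0^\delta\E\big[\e^{Q(r)/(32r^2)}\big]\,\dd r
\le\frac1\delta\int_0^\delta\Big(1+\frac t{4r^2}\Big)^{1/4}\dd r
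\le1+\Big(\frac{4t}{\delta^2}\Big)^{1/4}.\qedhere
\]
\end{proof}

In particular, $R_{t,\delta}\downarrow0$ almost surely as $\delta\downarrow0$, so $\Lambda_t$ is almost surely bounded and continuous. The estimate carries over to $\widehat\PP_t$.

\begin{cor}\label{cor-tilt}
For all $\eta,\delta>0$,
$$
\limsup_{t\to\infty}\frac1t\log\widehat\PP_t\{R_{t,\delta}>\eta\}\le64-\frac\eta{64\,\delta}.
$$
\end{cor}

\begin{proof}
We have $H(L_t)\le\|\Lambda_t\|_\infty\le64+R_{t,1/64}$. Proposition~\ref{prop-sing} therefore shows that $\E[\e^{2tH(L_t)}]$ is finite and at most $\e^{128t+o(t)}$. It also gives $\PP\{R_{t,\delta}>\eta\}\le\e^{-t\eta/(32\delta)+o(t)}$. The claim follows from the Cauchy--Schwarz inequality and $Z_t\ge1$.
\end{proof}

\begin{remark}\label{rem-short}
A reader who accepts \eqref{weaktube} can finish here. For $\delta\le1$ we have $\|k_\delta\|_\infty+\mathrm{Lip}(k_\delta)\le2\delta^{-2}$ and $0\le|x|^{-1}-k_\delta(x)\le\delta|x|^{-2}$. So the triangle inequality and Hardy's inequality give
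$$
D(\Lambda_t)\le R_{t,\delta}+2\delta^{-2}\inf_w d(L_t,\psi_w^2)+4\delta\|\nabla\psi_0\|_2^2 .
$$
Fix $\delta$ so small that the last term is at most $\eps/3$ and the bound in Corollary~\ref{cor-tilt} is negative for $\eta=\eps/3$. Then each of the other two terms exceeds $\eps/3$ only with exponentially small $\widehat\PP_t$-probability, which is Theorem~\ref{thm-main}. The proof below does not use \eqref{weaktube}.
\end{remark}

\section{An exponential martingale: Proof of Proposition~\ref{prop-energy}}\label{sec-energy}

\begin{proof}[Proof of Proposition~\ref{prop-energy}]
Fix $t$. For $s\in[0,t]$ define the random functions
$$
\varphi_s=\varphi(\cdot-W_s),\qquad g_s=\kappa+\frac1t\int_0^s\varphi_r\,\dd r,\qquad v_s=\frac12\log\frac{g_s}\kappa .
$$
The function $v_s$ is nonnegative, smooth and compactly supported in space, and it is adapted and $C^1$ in $s$. Moreover,
$$
v_0=0,\qquad\nabla g_s=2g_s\nabla v_s,\qquad\partial_sv_s=\frac{\varphi_s}{2tg_s}.
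$$
Let $J(s)=\frac t2\|\nabla\sqrt{g_s}\|_2^2=\frac t2\int g_s|\nabla v_s|^2$, so that $J(0)=0$ and $J(t)=\frac t2\|\nabla\Psi_t\|_2^2$. Differentiate, integrate by parts, and use $\operatorname{div}(g_s\nabla v_s)=g_s(\Delta v_s+2|\nabla v_s|^2)$. This gives
$$
J'(s)=\frac12\int\varphi_s|\nabla v_s|^2-t\int\partial_sv_s\,\operatorname{div}(g_s\nabla v_s)
=-\frac12\int\varphi_s\big(\Delta v_s+|\nabla v_s|^2\big).
$$
Now put $u_s(y)=\int v_s(y+z)\varphi(z)\,\dd z$. Then $\Delta u_s(W_s)=\int\varphi_s\Delta v_s$, and $|\nabla u_s(W_s)|^2\le\int\varphi_s|\nabla v_s|^2$ by Jensen's inequality. Hence
\begin{equation}\label{Jbound}
J(t)\le-\frac12\int_0^t\big(\Delta u_s+|\nabla u_s|^2\big)(W_s)\,\dd s .
\end{equation}

Let $M_s=\int_0^s\nabla u_r(W_r)\cdot\dd W_r$. Since $u$ is adapted and $C^1$ in time, and $u_0=0$, It\^o's formula reads
\begin{equation}\label{ito}
u_t(W_t)=M_t+\int_0^t\Big(\partial_su_s+\frac12\Delta u_s\Big)(W_s)\,\dd s .
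\end{equation}
(To verify this for the random function $u$, apply the product rule to $v_s(x)\varphi(x-W_s)$, whose first factor has bounded variation in $s$, and integrate over $x$. The stochastic Fubini theorem applies: until $W$ leaves a given ball, all integrands are bounded and vanish for $x$ outside a fixed compact set.)

The left-hand side of \eqref{ito} is nonnegative, and
$$
(\partial_su_s)(W_s)=\int\frac{\varphi_s^2}{2tg_s}\le\frac{\|\varphi\|_2^2}{2t\kappa}.
$$
Thus $-\frac12\int_0^t\Delta u_s(W_s)\,\dd s\le M_t+\|\varphi\|_2^2/(2\kappa)$, and \eqref{Jbound} becomes
$$
J(t)\le M_t-\frac12\langle M\rangle_t+\frac{\|\varphi\|_2^2}{2\kappa}.
$$
The process $\exp\{M-\frac12\langle M\rangle\}$ is a positive local martingale started at $1$, so its expectation at time $t$ is at most $1$.
\end{proof}

\section{The tube in the uniform metric: Proof of Theorem~\ref{thm-main}}\label{sec-tube}

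We need two known facts about Pekar's problem. The first is the easy half of the asymptotics of $Z_t$ in \cite{DV83}, and the argument is standard.

\begin{lemma}\label{lem-lower}
$\liminf_{t\to\infty}\frac1t\log Z_t\ge\rho$.
\end{lemma}

\begin{proof}
Take $\psi\in C_c^\infty(\R^3)$ with $\|\psi\|_2=1$, and let $V=2\Lambda\psi^2-H(\psi^2)$. This function is bounded, and $\langle\psi,(\frac12\Delta+V)\psi\rangle=\Ecal(\psi)$. By \eqref{posdef}, $\langle L_t,V\rangle\le H(L_t)$, and by shift invariance $\E_x[\e^{tH(L_t)}]=Z_t$ for all $x$. Jensen's inequality for the spectral measure and the Feynman--Kac formula give
$$
\e^{t\Ecal(\psi)}\le\big\langle\psi,\e^{t(\frac12\Delta+V)}\psi\big\rangle
=\int\psi(x)\,\E_x\big[\e^{t\langle L_t,V\rangle}\psi(W_t)\big]\,\dd x\le\|\psi\|_1\|\psi\|_\infty Z_t .
$$
By \eqref{hardy} and \eqref{Hdiff}, $\Ecal$ is continuous on $H^1(\R^3)$. So the supremum of $\Ecal(\psi)$ over such $\psi$ is $\rho$.
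\end{proof}

The second fact is the compactness of maximizing sequences up to shifts, due to Lions \cite{L84}. We use the usual splitting argument in the manner of \cite{BL83}.

\begin{lemma}\label{lem-stable}
For every $\eps>0$ there is $\gamma>0$ such that $\Ecal(\psi)\le\rho-\gamma$ for all $\psi\in H^1(\R^3)$ with $\|\psi\|_2\le1$ and $D(\Lambda\psi^2)>\eps$.
\end{lemma}

\begin{proof}
The dilation $\lambda^{3/2}\psi(\lambda\,\cdot)$ preserves the $L^2$-norm and has $\Ecal$-value $\lambda H(\psi^2)-\frac{\lambda^2}2\|\nabla\psi\|_2^2$. Hence $\rho>0$. Replacing $\psi$ by $\lambda^2\psi(\lambda\,\cdot)$ multiplies $\|\psi\|_2^2$ by $\lambda$ and $\Ecal(\psi)$ by $\lambda^3$. Hence
\begin{equation}\label{scaling}
\Ecal(\psi)\le\rho\,\|\psi\|_2^6,\qquad\psi\in H^1(\R^3).
\end{equation}
It therefore suffices to show that $\|\chi_n\|_2\le1$ and $\Ecal(\chi_n)\to\rho$ imply $D(\Lambda\chi_n^2)\to0$ along a subsequence.

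By \eqref{hardy}, $\Ecal(\chi_n)\le2\|\nabla\chi_n\|_2-\frac12\|\nabla\chi_n\|_2^2$. So $\rho$ is finite and $(\chi_n)$ is bounded in $H^1$. Since $\|\Lambda\chi_n^2\|_\infty\ge H(\chi_n^2)\ge\Ecal(\chi_n)$, we may shift $\chi_n$ so that $\Lambda\chi_n^2(0)\ge\rho/2$ for large $n$. By Rellich's theorem, along a subsequence $\chi_n=\chi+r_n$, where $r_n\to0$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$. Put $m=\|\chi\|_2^2\le1$. By \eqref{hardy}, there is a constant $C$ such that, for all $n$, $x$ and $K>0$,
$$
\big\|\Lambda|\chi r_n|\big\|_\infty\le C\|r_n\one_{B_K(0)}\|_2+C\|\chi\one_{B_K(0)^{\rm c}}\|_2,
\qquad
\Lambda r_n^2(x)\le C\|r_n\one_{B_K(x)}\|_2+\frac CK .
$$
Letting $n\to\infty$ and then $K\to\infty$, we find that
\begin{equation}\label{split}
\big\|\Lambda\chi_n^2-\Lambda(\chi^2+r_n^2)\big\|_\infty\to0,\qquad\Lambda r_n^2\to0\ \text{ pointwise and boundedly}.
\end{equation}
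In particular $\Lambda\chi^2(0)\ge\rho/2$, so $m>0$.

By \eqref{split}, \eqref{Hdiff} and dominated convergence for the cross term $\langle\chi^2,\Lambda r_n^2\rangle$, we have $H(\chi_n^2)=H(\chi^2)+H(r_n^2)+o(1)$. By weak convergence, $\|\chi_n\|_2^2$ and $\|\nabla\chi_n\|_2^2$ split in the same way. With \eqref{scaling}, this yields
$$
\rho=\Ecal(\chi)+\lim_n\Ecal(r_n)\le\Ecal(\chi)+\rho(1-m)^3\le\rho\big(m^3+(1-m)^3\big).
$$
Since $0<m\le1$, this forces $m=1$ and $\Ecal(\chi)=\rho$. Thus $\chi^2=\psi_w^2$ for some $w$ by \eqref{lieb}, and $\|r_n\|_2\to0$. Finally, \eqref{hardy} gives $\|\Lambda\chi_n^2-\Lambda\chi^2\|_\infty\le2\|r_n\|_2\|\nabla(\chi_n+\chi)\|_2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\gamma$ be given by Lemma~\ref{lem-stable} for $\eps/2$, and put $\eta=\min\{\eps/6,\gamma/12\}$. By Corollary~\ref{cor-tilt} we can fix $\delta>0$ such that $\widehat\PP_t\{R_{t,\delta}>\eta\}$ decays exponentially. It remains to bound the probability of
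$$
A_t=\big\{D(\Lambda_t)>\eps,\ R_{t,\delta}\le\eta\big\}.
$$
Fix a smooth, rotation invariant probability density $\varphi$ supported in $B_\delta(0)$, and let $\kappa=\eta^3/(16\pi)$. Put $f=L_t\star\varphi$ and define $\Psi_t$ by \eqref{Psidef}.

We first compare $\Lambda_t$ with $\Lambda\Psi_t^2$. Newton's theorem gives $k_\delta\le\Lambda\varphi\le|\cdot|^{-1}$, and hence
$$
0\le\Lambda_t-\Lambda f\le R_{t,\delta}.
$$
Next, $f=\Psi_t^2+h$ with $h=2\sqrt\kappa\,\Psi_t\ge0$. Since $\int f=1$, we get $\|\Psi_t\|_2\le1$, $\|h\|_1\le1$ and $\|h\|_2\le2\sqrt\kappa$. Split the integral $\Lambda h(x)$ at distance $1/\eta$ from $x$, and use the Cauchy--Schwarz inequality on the inner part:
$$
0\le\Lambda f-\Lambda\Psi_t^2=\Lambda h\le\eta\|h\|_1+\sqrt{4\pi/\eta}\,\|h\|_2\le2\eta .
$$
So $\|\Lambda_t-\Lambda\Psi_t^2\|_\infty\le3\eta$ on $A_t$.

It follows that $D(\Lambda\Psi_t^2)>\eps/2$ on $A_t$, and therefore $\Ecal(\Psi_t)\le\rho-\gamma$. Together with \eqref{Hdiff}, this shows that on $A_t$,
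$$
H(L_t)\le H(\Psi_t^2)+6\eta\le\rho-\frac\gamma2+\frac12\|\nabla\Psi_t\|_2^2 .
$$
Proposition~\ref{prop-energy} now gives
$$
\widehat\PP_t(A_t)\le\frac{\e^{t(\rho-\gamma/2)}}{Z_t}\,\E\Big[\e^{\frac t2\|\nabla\Psi_t\|_2^2}\Big]
\le\frac{\e^{t(\rho-\gamma/2)}}{Z_t}\,\e^{\|\varphi\|_2^2/(2\kappa)} .
$$
Neither $\varphi$ nor $\kappa$ depends on $t$. By Lemma~\ref{lem-lower}, $\limsup_{t\to\infty}\frac1t\log\widehat\PP_t(A_t)\le-\gamma/2<0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-rest}]
(i) Since $\mathrm{Lip}(k_\delta)=\delta^{-2}$, we have $|\Lambda_t(x_1)-\Lambda_t(x_2)|\le R_{t,\delta}+\delta$ whenever $|x_1-x_2|\le\delta^3$. For $r=\delta^3$, Proposition~\ref{prop-sing} bounds the upper limit in $t$ by $-(b-\delta)/(32\delta)$, which tends to $-\infty$ as $\delta\to0$.

(ii) We have $\|\Lambda_t\|_\infty\le\delta^{-1}+R_{t,\delta}$. Take $\delta=2/b$ and apply Proposition~\ref{prop-sing} with Markov's inequality.

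(iii) By \eqref{Hdiff}, $|H(L_t)-H(\psi_0^2)|\le2D(\Lambda_t)$. Apply Theorem~\ref{thm-main}.
\end{proof}

\end{document}
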